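\documentclass[12pt,twoside]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{remark}{\vskip6pt\noindent{\it Remark.}}{\vskip6pt}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gf}{\varphi}
\newcommand{\Clif}{\mathrm{Clif}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\IP}[1]{\langle #1\rangle}
\newcommand{\Cour}[1]{[\![#1]\!]}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof of T-duality\\ for transgressive fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Cavalcanti's theorem that T-dual transgressive fibrations have isomorphic twisted cohomology. The two spectral sequence comparisons of the original proof are replaced by one fact: if the derivative of a form lies in the transgressive subcomplex, then so does the form, up to an exact term. We prove this by induction on the degree, using only the Poincar\'e lemma and partitions of unity. We then characterise the sections of a Clifford--Courant algebroid by a commutation relation, from which the isomorphism of algebroids follows at once.
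\end{abstract}
\vskip12pt
\noindent
MSC classification 2020: 55R25, 57R22, 58A12.\\
Subject classification: Differential Geometry, Differential Topology.

\tableofcontents

\section{Introduction}

T-duality originated in string theory as an equivalence between models with a circle symmetry \cite{Bus87}. In the topological formulation of Bouwknegt, Evslin and Mathai \cite{BEM04} it relates circle bundles equipped with closed 3-forms. The two bundles need not be diffeomorphic, but they have the same twisted cohomology and determine isomorphic Courant algebroids \cite{CG10}. Circles were later replaced by odd spheres \cite{BEM15,LSW16,CHU24}, and Cavalcanti \cite{Cav25} extended both isomorphisms to odd transgressive fibrations, a class that contains all unitary frame bundles.

His proof of the isomorphism of twisted cohomology has an algebraic part and a topological part. The algebraic part, which is short, shows that the T-duality transform identifies two small complexes of forms, the transgressive subcomplexes. The topological part shows that these compute the twisted cohomology of the total spaces, and this is where the machinery is. One identifies the first page of the Serre spectral sequence and compares it with that of the subcomplex. One then compares a second pair of spectral sequences to account for the twist.

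Without the twist, the topological statement is classical, and for principal bundles it goes back to Chevalley (see \cite[Chapter IX]{GHV76}). The usual way to avoid spectral sequences in such results is a Mayer--Vietoris induction \cite[\S5]{BT82}, used for T-duality in \cite{BS05,LSW16}. It propagates the assertion that a map is a quasi-isomorphism, and so it needs two long exact sequences, the five lemma, and a good cover or a similar device to control intersections.

Here we work instead with a single form whose derivative lies in the subcomplex, and show that it is the sum of an element of the subcomplex and an exact form (Lemma \ref{lem:split}). Two local decompositions differ by a form with the same property and of lower degree, so induction on the degree deals with intersections of any shape. The conclusion passes to the twisted differential by subtraction, and it gives injectivity and surjectivity in cohomology together (Lemma \ref{lem:twisted}). No spectral sequence, exact sequence or good cover is needed, nor is the cohomology of the correspondence space. We obtain the full statement of \cite[Theorem 3.6]{Cav25} (Theorem \ref{theo:cohomology}), with no compactness assumption on base or fibers. The isomorphism of Clifford--Courant algebroids (Theorem \ref{theo:algebroid}) then requires no computation with the transform. We end with an example in which the same lemma handles kernels outside the subcomplex.

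Both theorems are Cavalcanti's, although we assume none of the results of \cite{Cav25}. We keep his algebraic argument and his definition of the map of algebroids by conjugation. Our induction is a hands-on version of the dimension shifting used for fine sheaves \cite{God58}, and the use of a proper function for noncompact sets is taken from Bredon \cite[\S V.9]{Bre93}. Treating the twist degree by degree is the tic-tac-toe argument, written out for surjectivity in the case of sphere bundles in \cite[\S5]{CHU24}. A related description of Courant algebroids by derivations is applied to T-duality in \cite{LRU14}.

\section{The transgressive subcomplex}

In this section we show that the twisted cohomology of an odd transgressive fibration can be computed in a subcomplex. Manifolds are smooth and second countable, and fibrations $\pi\colon E\to M$ are smooth and locally trivial. We write $E_U=\pi^{-1}(U)$ and $E_x=\pi^{-1}(x)$, and we usually omit wedge signs and pull-backs by bundle projections.

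By a \emph{ball} we mean an open set $D\subset M$, diffeomorphic to Euclidean space, over which $E$ is trivial. The only result on cohomology we use is the Poincar\'e lemma \cite[\S4]{BT82}: closed forms of positive degree on $D$ are exact, and restriction $H^\bullet(E_D)\to H^\bullet(E_x)$ is an isomorphism for every $x\in D$.

\begin{definition}\label{def:generating}
A \emph{transgressive generating set} for $E\to M$ is a set $\Psi=\{\psi_1,\dots,\psi_N\}$ of homogeneous forms of odd degree on $E$ such that
\begin{itemize}
\item $d\psi_i=\pi^*c_i$ for some $c_i\in\Omega(M)$, and
\item the $2^N$ monomials $\psi_I=\psi_{i_1}\cdots\psi_{i_r}$, $i_1<\dots<i_r$, restrict to a basis of the de Rham cohomology of each fiber.
\end{itemize}
A fibration with such a set is an \emph{odd transgressive fibration}. For $U\subset M$ open we let
\[\Omega_\Psi(U)=\Big\{\sum_I\alpha_I\psi_I\colon \alpha_I\in\Omega(U)\Big\}\subset\Omega(E_U).\]
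This is a graded subalgebra preserved by $d$. The \emph{transgressive subcomplex} is $\Omega_\Psi=\Omega_\Psi(M)$.
\end{definition}

Over a ball $D$ the generators can be made closed. Indeed, $c_i$ is closed because $\pi^*$ is injective, so $c_i=db_i$ on $D$ with $\deg b_i=\deg\psi_i$. The forms
\begin{equation}\label{eq:theta}
\theta_i=\psi_i-b_i
\end{equation}
are closed, agree with the $\psi_i$ on fibers and generate the same algebra over $\Omega(D)$. By the Poincar\'e lemma, the classes $[\theta_I]$ are a basis of $H^\bullet(E_D)$.

\begin{remark}
The same argument shows that, for connected $M$, the second condition of Definition \ref{def:generating} holds on every fiber if it holds on one. In \cite{Cav25} the set $\Psi$ is also required to generate the integral cohomology of the fiber, which we will not need.
\end{remark}

We first check that $\Omega_\Psi$ is the tensor product $\Omega(M)\otimes\wedge^\bullet\IP{\Psi}$, as is implicit in the notation of \cite{Cav25}.

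\begin{lemma}\label{lem:free}
The coefficients $\alpha_I$ of an element of $\Omega_\Psi(U)$ are unique. In particular, belonging to $\Omega_\Psi(U)$ is a local condition on $U$.
\end{lemma}
\begin{proof}
Suppose that $\sum\alpha_I\psi_I=0$ and that the $\alpha_I$ do not all vanish at $x$. Let $l$ be the lowest degree that occurs in them at $x$. Contract the equation with lifts of $X_1,\dots,X_l\in T_xM$ and restrict it to $E_x$. Since the $\alpha_I$ annihilate vertical vectors, only their components $\alpha^l_I$ of degree $l$ contribute, and we get
\[\sum_I\alpha^l_I(X_1,\dots,X_l)\,\psi_I|_{E_x}=0.\]
The $\psi_I|_{E_x}$ are linearly independent, so all $\alpha_I^l$ vanish at $x$, a contradiction.
\end{proof}

The next lemma contains all the topology we need.

\begin{lemma}\label{lem:split}
Let $U\subset M$ be open and let $\omega\in\Omega^k(E_U)$ satisfy $d\omega\in\Omega_\Psi(U)$. Then
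\[\omega=\gf+d\eta\qquad\mbox{for some }\gf\in\Omega^k_\Psi(U)\mbox{ and }\eta\in\Omega^{k-1}(E_U).\]
\end{lemma}
\begin{proof}
We use induction on $k$, for all $U$ at once. For $k<0$ there is nothing to prove. Say that $\omega$ \emph{splits} over an open set $W\subset U$ if its restriction to $E_W$ lies in $\Omega_\Psi(W)+d\Omega(E_W)$. Taking homogeneous components, we can then choose $\gf$ and $\eta$ of the stated degrees. Splitting passes to open subsets and to disjoint unions.

\emph{Balls.} Over a ball $D\subset U$ write $d\omega=\sum\alpha_I\theta_I$, with $\theta_i$ as in \eqref{eq:theta}. Applying $d$ and using Lemma \ref{lem:free} for the generating set $\{\theta_i\}$, we see that each $\alpha_I$ is closed. So $\alpha_I=a_I+d\beta_I$ with $a_I\in\R$, and
\[d\Big(\omega-\sum\beta_I\theta_I\Big)=\sum a_I\theta_I.\]
The classes $[\theta_I]$ are independent in $H^\bullet(E_D)$, so the $a_I$ vanish and $\omega-\sum\beta_I\theta_I$ is closed. They also span, so this form is a linear combination of the $\theta_I$ plus an exact form. Hence $\omega$ splits over $D$.

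\emph{Unions of two sets.} Suppose that $\omega=\gf_j+d\eta_j$ is a splitting over $W_j$, $j=1,2$. Over $W_1\cap W_2$ the form $\eta_1-\eta_2$ has degree $k-1$ and derivative $\gf_2-\gf_1$. By the inductive hypothesis,
\[\eta_1-\eta_2=\chi+d\gamma,\qquad\chi\in\Omega_\Psi(W_1\cap W_2).\]
Let $\rho_1,\rho_2$ be a partition of unity on $W_1\cup W_2$ subordinate to $W_1,W_2$. Extending products by zero, set
\[\eta=\begin{cases}\eta_1-\rho_2\chi-d(\rho_2\gamma)&\mbox{over }W_1,\\ \eta_2+\rho_1\chi+d(\rho_1\gamma)&\mbox{over }W_2.\end{cases}\]
The two expressions agree on the overlap. The form $\omega-d\eta$ equals $\gf_1+d(\rho_2\chi)$ over $W_1$ and $\gf_2-d(\rho_1\chi)$ over $W_2$, so it lies in $\Omega_\Psi(W_1\cup W_2)$. Hence $\omega$ splits over $W_1\cup W_2$.

\emph{The whole of $U$.} By the previous steps, $\omega$ splits over finite unions of balls, hence over every open set with compact closure in $U$. Choose a proper continuous function $f\colon U\to\R$. Then $U$ is the union of $f^{-1}(\R\setminus\Z)$ and $f^{-1}(\R\setminus(\Z+\frac12))$, and each of these is a disjoint union of open sets with compact closure in $U$. So $\omega$ splits over both, and therefore over $U$.
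\end{proof}

As in \cite{Cav25}, a \emph{twist} is a closed odd form $H$, not necessarily homogeneous, whose components have degree at least 3. The \emph{twisted cohomology} of $(E,H)$ is the cohomology of $d^H=d+H\wedge$. By Lemma \ref{lem:split}, any twist can be written as $H=H'+dB$ with $H'\in\Omega_\Psi$ a twist and $B$ even. Since $d^{H'}e^B=e^Bd^H$, there is no loss in taking twists in $\Omega_\Psi$, and then $d^H$ preserves $\Omega_\Psi$.

\begin{lemma}\label{lem:twisted}
Let $H\in\Omega_\Psi$ be a twist. If $\omega\in\Omega(E)$ satisfies $d^H\omega\in\Omega_\Psi$, then $\omega=\gf+d^H\eta$ for some $\gf\in\Omega_\Psi$ and $\eta\in\Omega(E)$. Consequently, the inclusion $(\Omega_\Psi,d^H)\to(\Omega(E),d^H)$ induces an isomorphism in cohomology.
\end{lemma}
\begin{proof}
Let $\omega_k$ be the component of $\omega$ of lowest degree. The component of $d^H\omega$ of degree $k+1$ is $d\omega_k$, so Lemma \ref{lem:split} gives $\omega_k=\gf_k+d\eta_{k-1}$. The form $\omega-\gf_k-d^H\eta_{k-1}$ again satisfies the hypothesis and has only components of degree greater than $k$. After at most $\dim E+1$ such subtractions we reach zero, which proves the first claim.

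If $d^H\omega=0$, then $\gf$ is a representative of $[\omega]$ in $\Omega_\Psi$, which gives surjectivity. If an element of $\Omega_\Psi$ has the form $d^H\omega$, then it equals $d^H\gf$, which gives injectivity.
\end{proof}

\section{The T-duality isomorphisms}

\subsection{T-dual pairs}

Let $E$ and $\hat E$ be odd transgressive fibrations over $M$, with generating sets $\Psi$ and $\hat\Psi$ and twists $H\in\Omega_\Psi$ and $\hat H\in\Omega_{\hat\Psi}$. Let $p$ and $\hat p$ be the projections of $E\times_M\hat E$ onto $E$ and $\hat E$, and let $\Omega_{\Psi\cup\hat\Psi}$ be the algebra of forms on $E\times_M\hat E$ generated by $\Omega_\Psi$ and $\Omega_{\hat\Psi}$.

The fibration $\hat p$ is a pull-back of $E\to M$, so $\Psi$ is a generating set for it as well. By Lemma \ref{lem:free}, each element of $\Omega_{\Psi\cup\hat\Psi}$ has unique expansions
\[\sum_I\beta_I\psi_I=\sum_{I,J}\alpha_{JI}\hat\psi_J\psi_I,\qquad\beta_I\in\Omega_{\hat\Psi},\quad\alpha_{JI}\in\Omega(M).\]
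The grading by the degree of the coefficients in $\Omega(M)$ is the \emph{basic-degree}. The push-forward is
\begin{equation}\label{eq:push}
\hat p_*\Big(\sum_I\beta_I\psi_I\Big)=\beta_{\{1,\dots,N\}}.
\end{equation}
For compact oriented fibers, with $\psi_1\cdots\psi_N$ normalised to have integral one, this is integration along the fibers, since all other monomials have degree less than the dimension of the fiber. The map $\hat p_*$ commutes with left multiplication by $\Omega_{\hat\Psi}$. It also commutes with $d$, because $d\psi_I$ involves only monomials shorter than $\psi_I$.

For an even form $F\in\Omega_{\Psi\cup\hat\Psi}$ we thus have a map of left $\Omega(M)$-modules
\[\tau_F\colon\Omega_\Psi\to\Omega_{\hat\Psi},\qquad\tau_F(\gf)=\hat p_*(e^Fp^*\gf),\]
which shifts parity by $N$. Let $F_0$ be the basic-degree zero component of $F$. In the bases $\{\psi_I\}$ and $\{\hat\psi_J\}$, the map $\tau_{F_0}$ is given by a matrix of functions on $M$.

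\begin{definition}[{\cite[Definition 3.2]{Cav25}}]\label{def:dual}
The pairs $(E,H)$ and $(\hat E,\hat H)$ are \emph{T-dual}, with \emph{kernel} an even form $F\in\Omega_{\Psi\cup\hat\Psi}$, if
\begin{enumerate}
\item (gerbe trivialization) $dF=p^*H-\hat p^*\hat H$;
\item (nondegeneracy) the matrix of $\tau_{F_0}$ is invertible at every point of $M$.
\end{enumerate}
\end{definition}

\subsection{Twisted cohomology}

We can now prove the main theorem.

\begin{theorem}[{Cavalcanti \cite[Theorem 3.6]{Cav25}}]\label{theo:cohomology}
If $(E,H)$ and $(\hat E,\hat H)$ are T-dual with kernel $F$, then
\[\tau_F\colon(\Omega_\Psi,d^H)\to(\Omega_{\hat\Psi},d^{\hat H})\]
is an isomorphism of complexes, and it induces an isomorphism between the twisted cohomologies of $(E,H)$ and $(\hat E,\hat H)$.
\end{theorem}
\begin{proof}
Since $\hat p_*$ commutes with $d$ and with multiplication by $\hat H$, gerbe trivialization gives
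\[d^{\hat H}\tau_F(\gf)=\hat p_*\big(e^F(d+dF+\hat H)\gf\big)=\tau_F(d^H\gf).\]
By nondegeneracy, $\tau_{F_0}$ is invertible, and both it and its inverse preserve basic-degree. All terms of $e^F-e^{F_0}$ have positive basic-degree, so $R=\Id-\tau_{F_0}^{-1}\tau_F$ raises basic-degree and $R^{\dim M+1}=0$. Hence $\tau_F=\tau_{F_0}(\Id-R)$ is invertible. By Lemma \ref{lem:twisted}, its source and target compute the twisted cohomologies of $(E,H)$ and $(\hat E,\hat H)$.
\end{proof}

\subsection{Clifford--Courant algebroids}

Let $V^*=\IP{\Psi}$. Interior and exterior products identify the Clifford algebra $\Clif(V\oplus V^*)$ with $\End(\wedge^\bullet V^*)$. The \emph{Clifford--Courant algebroid} of \cite{Cav25} is the bundle
\[C_{\IP{\Psi}}=TM\oplus\big(\Clif(V\oplus V^*)\otimes\wedge^\bullet T^*M\big)^{od}\]
with the derived bracket
\[\Cour{v,w}_H=\{\{v,d^H\},w\},\]
where braces denote graded commutators of operators on $\Omega_\Psi$. Here a vector field acts by $X\cdot(\alpha\psi_I)=(\iota_X\alpha)\psi_I$, and the second summand acts by the Clifford action and the wedge product, with the Koszul sign rule. These operators can be recognised without reference to the generators.

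\begin{lemma}\label{lem:sections}
The action identifies $\Gamma(C_{\IP{\Psi}})$ with the space of odd linear operators $v$ on $\Omega_\Psi$ for which there is a vector field $X$ such that
\begin{equation}\label{eq:commutator}
\{v,\alpha\}=\iota_X\alpha\qquad\mbox{for all }\alpha\in\Omega(M),
\end{equation}
where forms act by left multiplication. This space is closed under $\Cour{\cdot,\cdot}_H$.
\end{lemma}
\begin{proof}
Equation \eqref{eq:commutator} determines $X$ and is satisfied by the action of $X$. It therefore says that $v-X$ graded commutes with $\Omega(M)$. Odd operators with this property correspond to arbitrary choices of their values on the basis $\{\psi_I\}$, each of parity opposite to that of $\psi_I$. These are exactly the odd sections of $\End(\wedge^\bullet V^*)\otimes\wedge^\bullet T^*M$.

Suppose that $v$ and $w$ satisfy \eqref{eq:commutator} with vector fields $X$ and $Y$. Since $\{d^H,\alpha\}=d\alpha$, the Jacobi identity and Cartan's formulas give
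\[\{\Cour{v,w}_H,\alpha\}=\{\{\iota_X,d\},\iota_Y\}\alpha=\iota_{[X,Y]}\alpha.\qedhere\]
\end{proof}

\begin{theorem}[{Cavalcanti \cite[Theorem 3.11]{Cav25}}]\label{theo:algebroid}
If $(E,H)$ and $(\hat E,\hat H)$ are T-dual with kernel $F$, then the equation
\[\tau_F(v\cdot\gf)=\mathcal T_F(v)\cdot\tau_F(\gf),\qquad \gf\in\Omega_\Psi,\]
determines an isomorphism of Clifford--Courant algebroids $\mathcal T_F\colon C_{\IP{\Psi}}\to C_{\IP{\hat\Psi}}$.
\end{theorem}
\begin{proof}
The equation means that $\mathcal T_F(v)=\tau_Fv\tau_F^{-1}$. Conjugation by $\tau_F$ preserves the parity of operators and fixes multiplication by each $\alpha\in\Omega(M)$. So it preserves \eqref{eq:commutator}, with the same $X$, and so does its inverse. By Lemma \ref{lem:sections} it is a $C^\infty(M)$-linear bijection on sections, that is, a bundle isomorphism. It takes $d^H$ to $d^{\hat H}$ by Theorem \ref{theo:cohomology}, and hence it preserves the brackets.
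\end{proof}

\section{An example}

Definition \ref{def:dual} requires the kernel to lie in $\Omega_{\Psi\cup\hat\Psi}$, while the definition of spherical T-duality in \cite{CHU24} allows any form on the correspondence space. The passage from one setting to the other takes several lemmas in \cite[\S6]{CHU24}. With Lemma \ref{lem:split} it is immediate.

\begin{example}[Spherical T-duality]
Let $E$ and $\hat E$ be oriented bundles over $M$ with fibers $S^{2n-1}$ and $S^{2k-1}$, and let $H$ and $\hat H$ be closed forms of degree $2(n+k)-1$ on them. Let $F$ be any form of degree $2(n+k)-2$ on $E\times_M\hat E$ which satisfies $dF=H-\hat H$ and has nonzero integral over each $E_x\times\hat E_x$.

Global angular forms $\psi$ and $\hat\psi$ \cite[\S11]{BT82} give generating sets for $E$ and $\hat E$ and, by the K\"unneth formula, for $E\times_M\hat E\to M$. Applying Lemma \ref{lem:split} to $H$, to $\hat H$ and then to $F-B+\hat B$, we can write
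\[H=H'+dB,\qquad\hat H=\hat H'+d\hat B,\qquad F=F'+B-\hat B+d\eta,\]
where the primed forms lie in the transgressive subcomplexes and $dF'=H'-\hat H'$. For degree reasons, $F'_0=\lambda\hat\psi\psi$ for a function $\lambda$, and $B$ and $\hat B$ vanish on fibers. By Stokes' theorem $\lambda$ is, up to sign, the fiber integral of $F$. Since $\tau_{F'_0}(1)=\lambda\hat\psi$ and $\tau_{F'_0}(\psi)=1$, the kernel $F'$ is nondegenerate.

Fiber integration defines $\tau_F$ and $\tau_{F'}$ on the full de Rham complexes, and the computation in Theorem \ref{theo:cohomology} shows that they are chain maps there. By that theorem and Lemma \ref{lem:twisted}, $\tau_{F'}$ is a quasi-isomorphism. The form $e^{d\eta}-1$ is exact, and exact forms act as zero on twisted cohomology, because $(d\zeta)\omega=d^H(\zeta\omega)$ whenever $d^H\omega=0$. Hence $\tau_F=e^{-\hat B}\tau_{F'}e^B$ in cohomology, and we recover the theorem of \cite[\S6]{CHU24} that $\tau_F$ is a quasi-isomorphism.
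\end{example}

\end{document}
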